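\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Dd}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\def\beginpf{\medskip\noindent {\bf Proof.} \;}

\title[Model spaces and Denjoy domains]
{Bounded functions in model spaces\\ and on Denjoy domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare $H^\infty$, as a Banach space, with the coinvariant subspaces $K^\infty_\theta$ and with the algebras $H^\infty(\Omega)$ of Denjoy domains. If $K_\theta^\infty$ is isomorphic to a complemented subspace of $H^\infty$, then every Frostman shift of $\theta$ with parameter near the circle is a finite product of interpolating Blaschke products. A parallel theorem holds for Denjoy domains. It gives a Fuchsian group of Widom type whose automorphic functions are uncomplemented in $H^\infty$. Each of the two families contains continuum many isomorphic types.
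\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Let $H^p$ be the Hardy space of the unit disk $\D$, viewed as a subspace of $L^p(\T,m)$, where $m$ is the normalized Lebesgue measure on the circle. Let $P_+$ be the Riesz projection and $P_-=\id-P_+$. An inner function $\theta$ generates the {\it model spaces}
$$
K^p_\theta=H^p\cap\theta\,\overline{zH^p},\qquad 1\le p\le\infty .
$$
For $1<p<\infty$ the space $K^p_\theta$ is complemented in $H^p$. At the endpoints the natural projection is usually unbounded, and one has to find out how much of the theory of Hardy spaces survives.

\subsection{Model spaces at the endpoints}
For $p=1$, Baranov, Bessonov and Kapustin \cite{BBK} proved that weak factorization survives exactly when every bounded truncated Toeplitz operator on $K^2_\theta$ has a bounded symbol. They conjectured that this happens only for one-component $\theta$, which was recently proved by Ma \cite{Ma} and by Looi \cite{Looi}. For such $\theta$, Bessonov \cite{Bes} identified $K^1_\theta\cap zH^1$ with an atomic Hardy space.

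These theorems concern particular maps between function spaces. We work at $p=\infty$ and allow all linear maps: {\it is $K^\infty_\theta$ always isomorphic to a complemented subspace of $H^\infty$?} There is some evidence in favour. For $\theta=z^n$ the answer is positive uniformly in $n$, by an observation of Bourgain and Pe\l czy\'nski (see \cite[III.E]{Wbook}). Kislyakov and Zlotnikov \cite{KZ} showed that the couple $(K^p_\theta,K^\infty_\theta)$, $1<p<\infty$, has the same real interpolation behaviour as $(H^p,H^\infty)$ for every $\theta$. Nevertheless the answer is negative, and there is an obstruction in the value distribution of $\theta$.

\subsection{Denjoy domains}
A {\it Denjoy domain} is a domain $\Omega=\Ch\setminus E$, where $E$ is a proper closed subset of a circle or a line. A function in $H^\infty(\Omega)$, like one in $K_\theta^\infty$, is a pair of analytic functions on the two sides of the circle tied by a boundary relation.

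The comparison of algebras on plane sets with those on the disk is an old subject, see \cite{Pel, Woj, GK}. Denjoy domains are among the best behaved infinitely connected domains; for instance, they all satisfy the corona theorem \cite{GJ}. Uniformization identifies $H^\infty(\Omega)$ with the space of functions in $H^\infty$ that are automorphic under a Fuchsian group. This subspace is complemented for finitely connected domains \cite{For} and for homogeneous sets $E$ \cite{Car, JM}. We show that for a general Denjoy domain it need not even be isomorphic to a complemented subspace.

\subsection{Annihilators}
We distinguish subspaces of $L^\infty$ by their annihilators in $L^1$. The principle that the annihilator is determined by the subspace up to an $L^1$-summand comes from Lindenstrauss and Rosenthal \cite{LR}; see also \cite{KP}. The annihilator of $H^\infty$ is $zH^1$, which has an unconditional basis by Maurey's theorem \cite{Mau}. After rescaling, our spaces lead instead to the real Hardy space with the norm $\|h\|_1+q^{-1}\|\Hi h\|_1$, where $\Hi$ is the Hilbert transform. We prove that its local unconditional constant, in the sense of Gordon and Lewis \cite{GL}, is of order $q$, and that this cannot be detected on subspaces of small dimension.

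\section{Main results}

For Banach spaces $Z,Z'$ put
$$
\gamma(Z,Z')=\inf\{\|u\|\,\|v\|:\ u:Z\to Z',\ v:Z'\to Z,\ vu=\id_Z\}.
$$
This number is finite if and only if $Z$ is isomorphic to a complemented subspace of $Z'$. We then say that $Z$ {\it factors through} $Z'$. The letters $c,C$ denote positive absolute constants.

Call $w\in\D$ a {\it flat value} of $\theta$ if $\theta\circ\tau_k\to w$ locally uniformly for some automorphisms $\tau_k$ of $\D$. It is known \cite{GIS, MN} that $w$ is flat exactly when the Frostman shift $\theta_w=(\theta-w)/(1-\bar w\theta)$ is not a finite product of interpolating Blaschke products.

\begin{Thm}\label{t1}
If $w$ is a flat value of an inner function $\theta$, then
$$
\gamma(K^\infty_\theta,H^\infty)\ge \frac{c}{1-|w|}.
$$
Hence, if $K^\infty_\theta$ is isomorphic to a complemented subspace of $H^\infty$, then $\theta_w$ is a finite product of interpolating Blaschke products for all $w$ close enough to $\T$.
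\end{Thm}

The order is sharp. Let $S=\exp\frac{z+1}{z-1}$ and $\theta=(S+w)/(1+\bar wS)$, so that $w$ is flat. Division by $1+\bar wS$ maps $K_S^\infty$ onto $K^\infty_\theta$ with distortion at most $2/(1-|w|)$. Up to one dimension, $K^\infty_S$ is the space of bounded functions on $\R$ with spectrum in $[0,1]$. It factors through $H^\infty\oplus H^\infty\cong H^\infty$ by the identity $f=F*f+e^{ix}\,F*(e^{-ix}f)$, where $\widehat F(\xi)=(1-|\xi|)_+$.

\begin{Cor}\label{c1}
Let $\theta$ be an inner function other than a finite Blaschke product. If $\theta$ belongs to the little Bloch space, or omits a sequence of points of $\D$ tending to $\T$, then $K_\theta^\infty$ is not isomorphic to a complemented subspace of $H^\infty$.
\end{Cor}

Indeed, omitted values are flat. Also, every $w\in\D$ is a limit of values $\theta(z_k)$ with $|z_k|\to1$, so every $w$ is flat if $(1-|z|)|\theta'(z)|\to0$.

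Call $\delta\in(0,1)$ a {\it flat density} of a closed set $E\subset\T$ if $1_E\circ\tau_k\to\delta$ weak* in $L^\infty(\T)$ for some automorphisms $\tau_k$.

\begin{Thm}\label{t2}
If $\delta$ is a flat density of $E$, then
$\gamma(H^\infty(\Ch\setminus E),H^\infty)\ge c/\delta$.
\end{Thm}

Recall that a regular domain is of {\it Widom type} if the critical values of its Green function have a finite sum.

\begin{Cor}\label{c2}
There is a Denjoy domain $\Omega$ of Widom type such that $H^\infty(\Omega)$ is not isomorphic to a complemented subspace of $H^\infty$. In particular, there is no bounded linear projection of $H^\infty$ onto the corresponding space of automorphic functions.
\end{Cor}

The last theorem shows that no countable list of spaces can replace $H^\infty$.

\begin{Thm}\label{t3}
To every infinite set $A\subset\mathbb N$ one can assign an interpolating Blaschke product $\theta_A$ and a Denjoy domain $\Omega_A$ with the following property. If $A\setminus B$ is infinite, then neither $K^\infty_{\theta_A}$ nor $H^\infty(\Omega_A)$ is isomorphic to a complemented subspace of
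$$
K^\infty_{\theta_B}\oplus H^\infty(\Omega_B)\oplus H^\infty .
$$
Thus there are continuum many pairwise nonisomorphic spaces $K^\infty_\theta$, and the same is true of the spaces $H^\infty(\Omega)$ of Denjoy domains.
\end{Thm}

The zeros of $\theta_A$ converge to one point, and the boundary of $\Omega_A$ consists of a sequence of arcs and their limit point. By contrast, for $1<p<\infty$ all the spaces $K^p_{\theta_A}$ are isomorphic to $\ell^p$. Theorems \ref{t1} and \ref{t2} give necessary conditions only; we do not obtain a description of all $\theta$ with $K^\infty_\theta\cong H^\infty$.

\section{An isomorphic invariant}

Let $T:G\to W$ be an operator on a finite-dimensional space $G$. Denote by $\chi(T)$ the infimum of those $K$ for which $T$ is a finite sum $\sum\xi_i\otimes y_i$, $\xi_i\in G^*$, $y_i\in W$, with
\begin{equation}\label{chi}
\sum_i|\xi_i(x)|\,|\eta(y_i)|\le K\|x\|\,\|\eta\|,\qquad x\in G,\ \eta\in W^*.
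\end{equation}
This is a norm. It satisfies $\|T\|\le\chi(T)\le(\dim G)\|T\|$ and $\chi(T_1TT_2)\le\|T_1\|\chi(T)\|T_2\|$. For $W\ne0$ put
$$
\chi_d(W)=\sup\{\chi(T):\ T:G\to W,\ \dim G\le d,\ \|T\|\le1\}\ge1 .
$$
We use three properties of these numbers.

(i) $\chi_d(W)\le\gamma(W,W')\chi_d(W')$.

(ii) For an $\ell^1$-sum $W$ of spaces $W_i$ we have $\chi_d(W)=\sup_i\chi_d(W_i)$. Also $\chi_d(L^1(\mu;W))=\chi_d(W)$, and in particular $\chi_d(L^1(\mu))=1$.

(iii) If $W$ has an unconditional basis, then $\sup_d\chi_d(W)<\infty$. By \cite{Mau}, this applies to $H^1$.

By continuity of $\chi$, it is enough to check (ii) and (iii) for finite sums, simple functions and finite linear combinations of basis vectors. Then (iii) is clear. For (ii), apply (\ref{chi}) to the inclusion of the range of each coordinate of $T$, and add.

Below $W^\perp\subset L^\infty(\mu)$ is the annihilator of a closed subspace $W\subset L^1(\mu)$ under the bilinear pairing. All measures are $\sigma$-finite.

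\begin{Lem}\label{ann}
Let $W\subset L^1(\mu)$, $0\ne W'\subset L^1(\mu')$, $Z=W^\perp$, $Z'=W'^\perp$. Let $S$ be a contraction on $L^1(\mu)$ with $SW\subset W$. Suppose that $u:Z\to Z'$ and $v:Z'\to Z$ satisfy
$$
\|u\|\,\|v\|\le K,\qquad \|S^*|_Z-vu\|\le 1/d .
$$
If $\dim G=d$, $J:G\to W$ and $R:W\to G$, then
$$
\chi(RSJ)\le\|R\|\,\|J\|\,\big(K\chi_d(W')+K+3\big).
$$
\end{Lem}

\beginpf
Assume $\|R\|=\|J\|=1$ and put $e=S^*|_Z-vu$. Since $L^\infty$-spaces are injective, $u,v,e$ extend with the same norms to operators between the ambient $L^\infty$-spaces. We keep their names. Their adjoints act between the spaces $Z^\perp=W^{**}$ and $Z'^\perp=W'^{**}$. The operator $D=S^*-vu-e$ vanishes on $Z$, so $D^*$ maps all of $L^1(\mu)$ into $W^{**}$. We have
$$
RSJ=(R^{**}u^*)(v^*J)+R^{**}D^*J+R^{**}e^*J .
$$
The second term factors through $L^1(\mu)$, so its $\chi$-norm is at most $\|D\|\le K+2$. That of the third is at most $d\|e\|\le1$. By local reflexivity, $v^*J:G\to W'^{**}$ is a pointwise weak* limit of operators $G\to W'$ of norm at most $\|v\|$. Since $R^{**}u^*$ is weak* continuous, the first term has $\chi$-norm at most $K\chi_d(W')$. \qed

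\section{The space $D_q$}

Let $\Dd_k$ be the family of dyadic subintervals of $[0,1)$ of length $2^{-k}$, and let $\mathbb E_k$ be the corresponding conditional expectation. Write $\av f_I$ for the mean of $f$ over $I$. Let $h_I$ be the Haar function with $|h_I|=1_I$, and put $r_k=\sum_{I\in\Dd_k}h_I$ and $Mf=\sup_k|\mathbb E_kf|$. For $f=\sum s_Ih_I$ and $g=\sum t_Ih_I$ we have the classical relations (see \cite{Mul})
\begin{equation}\label{class}
\|Mf\|_1\asymp\Big\|\Big(\sum|s_I|^21_I\Big)^{1/2}\Big\|_1\asymp\sup_{\|g\|_*\le1}\Big|\int fg\Big|,
\end{equation}
where $\|g\|_*^2=\sup_J|J|^{-1}\sum_{I\subset J}|t_I|^2|I|$.

For $q\ge1$ let $D_q$ be the dyadic Hardy space of functions with zero mean, normed by
$$
\|f\|_{(q)}=\|f\|_1+q^{-1}\|Mf\|_1 .
$$
Let $D_{q,N}$ be the span of the $h_I$ with $|I|>2^{-N}$. We denote by $\|g\|'_{(q)}$ the norm of the functional $f\mapsto\int fg$ on $D_q$.

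\begin{Prop}\label{low}
$\sup_N\chi(\id_{D_{q,N}})\ge q/8$.
\end{Prop}

The idea is related to the reproducibility of the Haar system \cite{LP}. Any unconditional decomposition has to separate distant Haar levels, and separating $q$ of them has a cost of order $q$.

\beginpf
Suppose that $\chi(\id_{D_{q,N}})<K$ for all $N$.

{\it Step 1. Passing to the limit.} For each $N$ take a decomposition of the identity satisfying (\ref{chi}), with nonzero terms. Put $a^i_I=\xi_i(h_I)$ and $b^i_I=\int y_ih_I$ for $|I|>2^{-N}$, and let these numbers be zero for other $I$. Set $\alpha_i=\sum_I|I|^2|a_I^i|$ and $\beta_i=\sum_I|I|^2|b^i_I|$. Let $\nu_N$ be the sum of the point masses $\alpha_i\beta_i$ at the points $(a^i/\alpha_i,b^i/\beta_i)$ of the compact product
$$
Q=\{(a_I,b_I)_I:\ |a_I|,|b_I|\le|I|^{-2}\}.
$$
Since $\|h_I\|_{(q)}\le2$ and $\|h_I\|'_{(q)}\le1$, we have $\nu_N(Q)\le8K$. A weak* limit point $\nu$ of these measures satisfies $\int a_Ib_I\,d\nu=|I|$ and
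\begin{equation}\label{U}
\int\Big|\sum s_Ia_I\Big|\,\Big|\sum t_Ib_I\Big|\,d\nu\le K\|f\|_{(q)}\|g\|'_{(q)}
\end{equation}
for all finite sums $f=\sum s_Ih_I$, $g=\sum t_Ih_I$. We may discard the part of $\nu$ where all $a_I$ vanish or all $b_I$ vanish. Insert independent random signs in both sums. By Khinchin's inequality and (\ref{class}), with $L=CKq$,
\begin{equation}\label{sq}
\int\Big(\sum|s_Ia_I|^2\Big)^{1/2}\Big(\sum|t_Ib_I|^2\Big)^{1/2}d\nu
\le L\Big\|\Big(\sum|s_I|^21_I\Big)^{1/2}\Big\|_1\|g\|_* .
\end{equation}

{\it Step 2. A subsequence of $\mu_k=\sum_{I\in\Dd_k}|a_Ib_I|$ tends to zero in measure.} For a finitely supported probability vector $p$ and a finite union $A$ of dyadic intervals, define functions on $Q$ by
$$
U_p(A)=\sum_kp(k)\sum_{I\in\Dd_k,\,I\subset A}|a_I|^2,\qquad
V_p(A)=\sum_kp(k)\sum_{I\in\Dd_k,\,I\subset A}|b_I|^2 .
$$
Put also $\mu_p=\sum p(k)\mu_k$ and $r_p=\sum\sqrt{p(k)}\,r_k$.

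For any sequence of nonnegative measurable functions $F_k$ there are elements of ${\rm conv}(F_i,F_{i+1},\dots)$ that converge a.e.\ in $[0,\infty]$ as $i\to\infty$ \cite[Lemma A1.1]{DS}. A diagonal process gives vectors $p^i$ supported in $[i,\infty)$ such that $U_{p^i}(A)\to U(A)$ and $V_{p^i}(A)\to V(A)$ a.e.\ for all $A$. The limits increase with $A$. They are finite a.e., by Fatou's lemma and (\ref{sq}) applied to the pairs $(r_{p^i},h_I)$ and $(h_I,r_{p^i})$.

Fix $n$ and $\varepsilon>0$. We choose inductively vectors $p_1,\dots,p_n$ among the $p^i$ and integers $0=N_0<N_1<\dots<N_n$, with $p_j$ supported in $(N_{j-1},N_j)$. Let $\A_j$ be the partition of $[0,1)$ into $2^j$ sets according to the values of $r_{N_1},\dots,r_{N_j}$. Taking each $p_j$ far enough along the sequence, we ensure that
$$
V_{p_j}(A)\ge V(A)/2,\qquad A\in\A_{j-1},\quad 1\le j\le n,
$$
on a set $Q_0$ with $\nu(Q\setminus Q_0)<\varepsilon$.

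Given $A\in\A_n$, let $A_j\in\A_j$ contain $A$, and put
$$
f=1_Ar_{p^i}\quad(i>N_n),\qquad g=\sum_{j=1}^n1_{A_{j-1}}r_{p_j}.
$$
Let $J\in\Dd_l$, and let $j_0$ be the first index with $N_{j_0}>l$, if there is one. Only the terms with $j\ge j_0$ contain Haar functions supported in $J$, and for them $|A_{j-1}\cap J|\le2^{j_0-j}|J|$. Hence $\|g\|_*^2\le2$. Now (\ref{sq}) gives
$$
\int U_{p^i}(A)^{1/2}\Big(\sum_jV_{p_j}(A_{j-1})\Big)^{1/2}d\nu\le\sqrt2\,L|A| .
$$
On $Q_0$ the sum over $j$ is at least $nV(A)/2$. Letting $i\to\infty$ and summing over $A$, we get
$$
\int_{Q_0}\sum_{A\in\A_n}\sqrt{U(A)V(A)}\,d\nu\le 2L/\sqrt n .
$$
By the Cauchy--Schwarz inequality the integrand dominates $\limsup_i\mu_{p^i}$. As $n$ and $\varepsilon$ are arbitrary, $\mu_{p^i}\to0$ a.e. By concavity,
$$
\sum_kp^i(k)\int\min(\mu_k,1)\,d\nu\le\int\min(\mu_{p^i},1)\,d\nu\to0,
$$
and the claim follows.

{\it Step 3. A martingale transform.} The bounded functions $m_k=\sum_{I\in\Dd_k}a_Ib_I$ have integral $1$. Let $n=\lceil q\rceil$ and $\varepsilon>0$. By Step 2 there are $k_1<\dots<k_n$ such that the sets $Q_j=\{|m_{k_j}|>\varepsilon\}$ satisfy $\int_{Q_j}|m_{k_i}|\,d\nu<\varepsilon$ for $i<j$. Let $\phi=(-1)^j$ on $Q_j\setminus\bigcup_{l>j}Q_l$, and $\phi=0$ elsewhere. Then the numbers $\lambda_k=\int\phi m_k\,d\nu$ satisfy
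$$
|\lambda_{k_j}-(-1)^j|\le2\varepsilon(\nu(Q)+n).
$$

By (\ref{U}), the bilinear form $\int\phi\,(\sum s_Ia_I)(\sum t_Ib_I)\,d\nu$ is bounded by $K\|f\|_{(q)}\|g\|'_{(q)}$. Average it over the finite group generated by the interchanges of the two halves of $I$, $|I|\ge2^{-k_n}$. This group preserves both norms, so the averaged form $B$ obeys the same bound. If $I\ne J$ and $|I|\le|J|$, the interchange in $I$ changes the sign of $h_I$ and fixes $h_J$. Thus on the levels $k\le k_n$ the form $B$ is diagonal, and $B(h_I,h_I)=\lambda_k|I|$ for $I\in\Dd_k$.

Put $E_j=\{r_{k_1}=\dots=r_{k_j}=1\}$, $E_0=[0,1)$, and
$$
f=\sum_{j=1}^n2^{j-1}1_{E_{j-1}}r_{k_j}=2^n1_{E_n}-1,\qquad
g=\sum_{j=1}^n(-1)^j1_{E_{j-1}}r_{k_j}.
$$
Then $\|f\|_{(q)}\le2+n/q\le4$, $\|g\|'_{(q)}\le\|g\|_\infty\le2$, and $B(f,g)=\sum(-1)^j\lambda_{k_j}$. As $\varepsilon\to0$ we obtain $q\le n\le8K$. \qed

\medskip

The next estimate is needed only for Theorem \ref{t3}.

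\begin{Prop}\label{up}
For every $d$ there is $q_0(d)$ such that $\chi_d(D_q)\le C$ for $q\ge q_0(d)$.
\end{Prop}

\beginpf
We may assume that $q$ is an integer and consider only the inclusion of a $d$-dimensional subspace $G\subset D_{q,N}$. Let $\Phi=(f_1,\dots,f_d)$ be an Auerbach basis of $G$. Thus $\|f_i\|_{(q)}=1$, and each $f\in G$ equals $x\cdot\Phi$ with $\max|x_i|\le\|f\|_{(q)}$. We use the $\ell^1$-norm $|\cdot|$ for the values of $\Phi$. Put $\rho=(\sum Mf_i)^{1/2}$, so that $\|\rho\|_2^2\le dq$.

Define a finite family $\mathcal S$ as follows. It contains $[0,1)$, and with each $I$ it contains the {\it children} of $I$, the maximal dyadic $J\subset I$ with $\av\rho_J>2^q\av\rho_I$. Their union $U_I$ has measure at most $2^{-q}|I|$, and the sets $E_I=I\setminus U_I$ are disjoint. Every $f\in D_q$ is the sum over $I\in\mathcal S$ of the mean zero functions
$$
\Delta_If=(f-\av f_I)1_{E_I}+\sum_{J\text{ child of }I}(\av f_J-\av f_I)1_J .
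$$

We claim that
\begin{equation}\label{sparse}
\sum_{I\in\mathcal S}\|\Delta_If\|_1\le\|f\|_1+2\sum_{I\in\mathcal S}\Big|\int_If\Big|\le C\|f\|_{(q)} .
\end{equation}
Only the second inequality needs proof. Fix $I$. For $1\le s\le q$ let $V_s\supset U_I$ be the union of the maximal dyadic $P\subset I$ with $|P\cap U_I|>2^{-s}|P|$. Such a $P$ differs from $I$, so $|P\cap U_I|\le2^{1-s}|P|$. For $s\ge3$ this gives $|P\cap V_{s-2}|\le|P|/2$, whence
$$
\Big|\int_If\Big|\le\int_{E_I}|f|+\sum_P\Big|\int_Pf\Big|\le\int_{E_I}|f|+2\int_{V_s\setminus V_{s-2}}Mf .
$$
The sets $V_s\setminus V_{s-2}$ lie in $E_I$ and cover each point at most twice. Averaging over $s=3,\dots,q$ and summing over $I$ proves (\ref{sparse}).

Since $|\av\Phi_P|\le\av\rho_P^2$ for every dyadic $P$, we have $|\Delta_I\Phi|\le R_I:=5\cdot4^q\av\rho_I^2$. Moreover,
\begin{equation}\label{RI}
\sum_IR_I|I|\le10\cdot4^q\|M\rho\|_2^2\le40\cdot4^qdq .
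\end{equation}
For a function $e$ supported in $I$ put $e^\circ=e-\av e_I1_I$. Integrating the weak type inequality for $Me^\circ$ between the levels $2\cdot16^{-q}\|e\|_\infty$ and $2\|e\|_\infty$, we get
\begin{equation}\label{circ}
\|e^\circ\|_{(q)}\le C\big(\|e\|_1+16^{-q}\|e\|_\infty|I|\big).
\end{equation}

Divide the ball $\{|\zeta|\le R_I\}$ of $\C^d$ into a central ball of radius $8^{-q}R_I$ and $3q$ dyadic shells. Divide each shell into cells of relative diameter at most $1/d$; their number depends only on $d$. For large $q$ there are at most $2^q$ cells in all. Rounding the values of $\Delta_I\Phi$ to one point in each cell, we obtain
$$
\Delta_I\Phi=\sum_{i\le2^q}\zeta_{I,i}1_{A_{I,i}}+e_I,\qquad |e_I|\le d^{-1}|\Delta_I\Phi|+8^{-q}R_I1_I,
$$
where the sets $A_{I,i}$ partition $I$ and $|\zeta_{I,i}|\le R_I$. By (\ref{sparse}) and (\ref{RI}), $\sum_I\|e_I\|_1\le C$ for $q\ge q_0(d)$. If $e_{I,l}$ are the coordinates of $e_I$, then
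$$
f=x\cdot\Phi=\sum_{I,i}(x\cdot\zeta_{I,i})\,1_{A_{I,i}}^\circ+\sum_{I,l}x_l\,e_{I,l}^\circ .
$$
This writes the inclusion of $G$ as a finite sum of rank-one operators. For $\|f\|_{(q)}\le1$, by (\ref{circ}), the sum of the norms of all terms is at most
$$
C\sum_I\big(\|\Delta_If\|_1+\|e_I\|_1+(2^q+d)16^{-q}R_I|I|\big).
$$
For $q\ge q_0(d)$ this is at most $C$, which implies (\ref{chi}). \qed

\section{The spaces $Z_q$ and $W_q$}

Let $\Hi$ be the conjugation operator on $\T$, and let $\sigma_l$ be the Fej\'er mean of degree $l$. For $q\ge1$ let $Z_q\subset L^\infty(\T)$ and $W_q\subset L^1(\T)$ be defined by the finiteness of the norms
$$
\|g\|_{Z_q}=\max(\|g\|_\infty,\,q^{-1}\|\Hi g\|_\infty),\qquad
\|h\|_{W_q}=\|h\|_1+q^{-1}\|\Hi h\|_1 .
$$
We embed them isometrically in $L^\infty\oplus L^\infty$ and $L^1\oplus L^1$ by $g\mapsto(g,q^{-1}\Hi g)$ and $h\mapsto(q^{-1}\Hi h,h)$. Trigonometric polynomials are dense in $W_q$, and $\Hi$ is antisymmetric. Hence $Z_q=W_q^\perp$.

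\begin{Prop}\label{tr}
$1)$ $\gamma(D_{q,N},W_q)\le C$ for all $q$ and $N$.

$2)$ $\chi_d(W_q)\le Cq$ for all $d$, and $\chi_d(W_q)\le C$ for $q\ge q_0(d)$.
\end{Prop}

\beginpf
1) We use lacunary transference, in the manner of \cite{Bou}. Take a real trigonometric polynomial $\phi$ with $|\phi|\le1$, $\int\phi\,dm=0$ and $\int\phi^2dm$ close to $1$. For a large integer $\Lambda>2\deg\phi$ put
$$
Jf(z)=\int_0^1f(x)\prod_{k<N}\big(1+r_k(x)\phi(z^{\Lambda^k})\big)\,dx .
$$
The kernel is nonnegative and has integral $1$ in each variable. So $J$ and its transpose $J^t$ are contractions in $L^1$ and $L^\infty$. The operator $J$ sends $\prod_{k\in A}r_k$ to $\prod_{k\in A}\phi(z^{\Lambda^k})$, and $J^tJ$ multiplies it by $(\int\phi^2dm)^{|A|}$. We fix $\phi$ so that $\|(J^tJ)^{-1}\|\le2$ on $D_{q,N}$.

Let $f\in D_{q,N}$ be an atom on $I\in\Dd_l$. Then $f=1_If_1$, where $f_1$ depends only on $r_l,\dots,r_{N-1}$, has zero mean, and $|f_1|\le1/|I|$. We have $Jf=J1_I\cdot Jf_1$. The first factor is nonnegative and has degree less than $\Lambda^l$. The frequencies of the second are nonzero multiples of $\Lambda^l$. Therefore $\Hi Jf=J1_I\cdot\Hi Jf_1$, and
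$$
\|\Hi Jf\|_1^2\le|I|\int J1_I\,|\Hi Jf_1|^2dm=|I|^2\|\Hi Jf_1\|_2^2\le1 .
$$
By the atomic decomposition, $\|\Hi Jf\|_1\le C\|Mf\|_1$ on $D_{q,N}$. Thus $J:D_{q,N}\to W_q$ has norm at most $C$.

Next, we show that $\|Jg\|_{BMO(\T)}\le C$ if $g\in D_{q,N}$, $\|g\|_*\le1$ and $\Lambda$ is large. Given an arc $\Delta$, let $l\ge0$ be the least integer with $\Lambda^l|\Delta|\ge\Lambda^{-1/2}$. Write $g=g_0+g_1+g_2$, where $g_0=\mathbb E_lg$ and $g_2=g-\mathbb E_{l+1}g$. The constants in $O(\cdot)$ below depend only on $N$ and $\phi$. Either $g_0=0$, or $l\ge1$ and the oscillation of $Jg_0$ on $\Delta$ is $O(\Lambda^{l-1}|\Delta|)=O(\Lambda^{-1/2})$. Also $|Jg_1|\le1$. Finally, $\mathbb E_{l+1}|g_2|^2\le1$, so
$$
|Jg_2|^2\le J|g_2|^2\le1+J\big(|g_2|^2-\mathbb E_{l+1}|g_2|^2\big).
$$
All frequencies of the last term are at least $\Lambda^{l+1}/2$ in modulus, and the sum of the moduli of its coefficients is $O(1)$. Its mean over $\Delta$ is thus $O(\Lambda^{-1/2})$. This proves the $BMO$ estimate.

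By Fefferman's duality theorem and (\ref{class}), the operator $R_0h=J^th-\int h\,dm$ satisfies $\|MR_0h\|_1\le C(\|h\|_1+\|\Hi h\|_1)$. Also $\|R_0h\|_1\le2\|h\|_1$. Hence $(J^tJ)^{-1}R_0:W_q\to D_{q,N}$ is a left inverse of $J$ of norm at most $C$.

2) The space $W_q$ is $q$-isomorphic to $W_1\cong H^1\oplus H^1$, which gives the first bound. For $h$ with zero mean put $h_t(x)=h(e^{2\pi i(x+t)})$. A theorem of Davis \cite{Dav} (see also \cite{GJ2}) says that $\int_0^1\|Mh_t\|_1dt\le C\|h\|_{W_1}$. So $h\mapsto(h_t)$ maps the mean zero part of $W_q$ into $L^1([0,1];D_q)$ with norm at most $C$. Translating back and integrating in $t$ gives a left inverse. It has norm at most $C$, since $\|\Hi f\|_1\le C\|Mf\|_1$ by the atomic decomposition. It remains to use (i), (ii) and Proposition \ref{up}. \qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

It is convenient to use the space
$$
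\K_\theta=H^\infty\cap\theta\overline{H^\infty}=\C\oplus zK^\infty_\theta .
$$
Composition with an automorphism $\tau$ maps it isometrically onto $\K_{\theta\circ\tau}$.

\begin{Prop}\label{key}
Let $X_k$ and $q$ be given in one of the following two ways:

$a)$ $X_k=\K_{\theta_k}$, where $\theta_k\to w$ locally uniformly, $\frac12\le|w|<1$, and $q=(1-|w|^2)^{-1}$;

$b)$ $X_k=H^\infty(\Ch\setminus E_k)$, where $1_{E_k}\to\delta\in(0,1)$ weak*, and $q=\delta^{-1}$.

\noindent Then there are $d$ and $k_0$ such that
\begin{equation}\label{main}
\gamma(X_k,W^\perp)\,\chi_d(W)\ge cq
\end{equation}
for all $k\ge k_0$ and all nonzero closed subspaces $W$ of $L^1$-spaces.
\end{Prop}

\beginpf
For each fixed $l$ we shall construct operators $u_k:Z_q\to X_k$ and $v_k:X_k\to Z_q$ with
\begin{equation}\label{uv}
\limsup_k\|u_k\|\,\|v_k\|\le C,\qquad \|v_ku_k-\sigma_l^2\|\to0 .
\end{equation}
This is enough. Indeed, by Propositions \ref{low} and \ref{tr} there are $G=D_{q,N}$ with $\chi(\id_G)>q/9$ and operators $J:G\to W_q$, $R:W_q\to G$ with $RJ=\id_G$ and $\|R\|\|J\|\le C$. Let $d=\dim G$. Fix $l$ with $\chi(R\sigma_l^2J)>q/9$, and then $k_0$ so that $\|v_ku_k-\sigma_l^2\|\le1/d$ and $\|u_k\|\|v_k\|\le 2C$ for $k\ge k_0$. Compose $u_k,v_k$ with a factorization of $X_k$ through $W^\perp$. Lemma \ref{ann} with $S=\sigma_l^2$ gives (\ref{main}), since both factors there are at least $1$.

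We drop the index $k$. All terms $o(1)$ below are uniform on the unit balls. For $g\in Z_q$ we write $g_0=\sigma_lg$.

{\it Case $a)$.} We may assume $w=r>0$. Put $\delta=1-r^2$ and $\eta=\theta-r$. Each Fourier coefficient of $\eta f$ is $o(1)$ for $f$ in the unit ball of $H^\infty$. On $\T$ we have
\begin{equation}\label{eta}
|\eta|^2=\delta-r\eta-r\bar\eta .
\end{equation}

Let $vf=\delta^{-1}\sigma_l(\bar\eta f)$, and let $\|f\|_\infty\le1$. Since $\bar\eta f=\bar\theta f-rf$ with $\bar\theta f\in\overline{H^\infty}$, we have $\|\Hi vf\|_\infty\le4q$. By (\ref{eta}),
$$
r\,|\sigma_l(\bar\eta f)|\le\delta+\sigma_l(|\eta|^2)+r|\sigma_l(\eta f)|=2\delta+o(1).
$$
Thus $\|v\|\le4+o(1)$.

For $\|g\|_{Z_q}\le1$ put $p=-(\delta/r)P_+g_0$ and $F=p+\eta g_0$. Then $\|p\|_\infty\le3$ and $\|F\|_\infty\le5$. By (\ref{eta}),
$$
\bar\theta F=\bar\eta(p-rg_0)+\delta P_-g_0 .
$$
Hence $a=P_-F=P_-(\eta g_0)$ and $b=P_+(\bar\theta F)=P_+(\bar\eta(p-rg_0))$ are trigonometric polynomials of degree at most $l$ with coefficients $o(1)$. Define $ug=F-a-\theta b$. Then $ug\in H^\infty$ and $\bar\theta\,ug=P_-(\bar\theta F)-\bar\theta a\in\overline{H^\infty}$. So $u$ maps into $\K_\theta$, and $\|u\|\le5+o(1)$. Finally,
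$$
vug=\delta^{-1}\sigma_l(\bar\eta p+|\eta|^2g_0)+o(1)=\sigma_lg_0+o(1).
$$

{\it Case $b)$.} For $f\in H^\infty(\Ch\setminus E)$ let $f_+\in H^\infty$ and $f_-\in\overline{H^\infty}$ be its boundary values from inside and outside. They coincide off $E$. Put $t=\tan(\pi\delta/4)\in[\pi\delta/4,\delta]$ and
$$
vf=(2t)^{-1}\sigma_l(f_+-f_-).
$$
If $\|f\|_\infty\le1$, then $|vf|\le t^{-1}\sigma_l(1_E)=\delta/t+o(1)$ and $\|\Hi vf\|_\infty\le2/t$. So $\|v\|\le C+o(1)$.

The function
$$
\phi(z)=\tan\Big(\frac\pi4\int_E\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\Big)
$$
is analytic off $E$. The real part of the integral lies in $[-1,1]$, so $|\phi|\le1$. Also $\phi$ tends locally uniformly to $t$ in $\D$ and to $-t$ in $\Ch\setminus\overline\D$. For $\|g\|_{Z_q}\le1$ regard $g_0$ as a Laurent polynomial and put
$$
F=(\phi+t)P_+g_0+(\phi-t)P_-g_0=\phi g_0+t(P_+g_0-P_-g_0).
$$
Then $|F_\pm|\le3$, and the principal parts of $F$ at $0$ and $\infty$ have coefficients $o(1)$. Let $ug$ be $F$ minus these principal parts. By the maximum principle, $\|u\|\le3+o(1)$. Finally,
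$$
vug=(2t)^{-1}\sigma_l\big((\phi_+-\phi_-)g_0\big)=\sigma_lg_0+o(1).
$$
This proves (\ref{uv}) in both cases. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2}.}
Both $H^\infty$ and $H^\infty\oplus\C$ have the form $W^\perp$ with $W$ isometric to $H^1$, and $\chi_d(H^1)\le C$ for all $d$. Theorem \ref{t2} follows from (\ref{main}) with $E_k=\tau_k^{-1}(E)$. In Theorem \ref{t1} we may assume $|w|\ge1/2$. Then we take $\theta_k=\theta\circ\tau_k$ and note that $\gamma(\K_\theta,H^\infty\oplus\C)\le4\gamma(K^\infty_\theta,H^\infty)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c2}.}
We work on the real line. Let $(\delta_j,n_j)$ enumerate the pairs $(1/i,n)$ with integers $i\ge2$, $n\ge1$. Start with $E_0=[-1,1]$. Take a short interval $I_j$ centered at $2^{-j}$, the intervals being disjoint, and divide it into $n_j$ equal parts. To obtain $E_j$ from $E_{j-1}$, remove from each part the concentric open interval of relative length $1-\delta_j$.

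Let $G_j$ be the Green function of $\Ch\setminus E_j$ with pole at infinity, extended by zero. It lies between $G_{j-1}$ and the Green function obtained by removing the whole interior of $I_j$. The latter decreases to $G_{j-1}$ as $|I_j|\to0$, uniformly by Dini's theorem. We can therefore arrange that
$$
0\le G_j-G_{j-1}\le2^{-j}/(n_1+\dots+n_j).
$$
Let $E=\bigcap E_j$. The function $G=\lim G_j$ is continuous, vanishes on $E$, and is the Green function of $\Omega=\Ch\setminus E$. Its critical values are its maxima over the bounded gaps of $E$, and their sum is at most $\sum2^{-j}$. So $\Omega$ is of Widom type.

Fix $i$ and let $n_j\to\infty$ with $\delta_j=1/i$. Map $I_j$ affinely onto $[-\sqrt{n_j},\sqrt{n_j}]$. The indicators of the images of $E$ tend weak* to $1/i$. Thus every $1/i$ is a flat density, and Theorem \ref{t2} applies. \qed

\section{Proof of Theorem \ref{t3}}

Let $0<\delta\le1/10$, $q=1/\delta$ and $r=e^{-2\pi\delta}$. We identify functions of $\zeta=e^{2\pi iz/n}$ with $n$-periodic functions of $z$. Let
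$$
b_{\delta,n}(\zeta)=\frac{\zeta^n-r}{1-r\zeta^n},
$$
whose zeros correspond to the points $k+i\delta$, $k\in\mathbb Z$. Let $E_{\delta,n}\subset\T$ correspond to $\bigcup_k[k-\delta,k+\delta]$. We call $\K_{b_{\delta,n}}$ and $H^\infty(\Ch\setminus E_{\delta,n})$ the {\it blocks} with parameters $\delta,n$. The description of the first block in the next proof is a quantitative case of Dyakonov's theorem \cite{Dya} on traces of $K^\infty_B$.

\begin{Lem}\label{block}
Both blocks $X$ satisfy $\gamma(X,Z_q\oplus\ell^\infty(H^\infty))\le C$.
\end{Lem}

\beginpf
For an $n$-periodic sequence $a$ put $\tilde a_j=\sum_{k\ne j}a_k/(j-k)$, with symmetric summation. Let $Y$ be the space of such sequences with the norm $\max(\|a\|_\infty,\delta\|\tilde a\|_\infty)$.

Fix a smooth $\psi$ supported in $(-\frac12,\frac12)$ with integral $1$. Its Hilbert transform on $\R$ is bounded and equals $(\pi j)^{-1}+O(j^{-2})$ on $[j-\frac12,j+\frac12]$, $j\ne0$. So for $g=\sum a_k\psi(\cdot-k)$ we have $\pi\Hi g=\tilde a_j+O(\|a\|_\infty)$ on $[j-\frac12,j+\frac12]$. Conversely, if $g\in Z_q$ and $a_k=\int_{k-1/2}^{k+1/2}g$, then
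$$
\tilde a_j=\pi\int\psi(x-j)\,\Hi g(x)\,dx+O(\|g\|_\infty).
$$
These two maps show that $\gamma(Y,Z_q)\le C$.

For the first block let $\Psi(z)=1/(z+i)$, considered in the upper half-plane. For the second let $\Psi(z)=2(z-\sqrt{z^2-1})$, considered off $[-1,1]$. In both cases $|\Psi|\le2$ and $\Psi(z)=1/z+O(z^{-2})$. Put $f_a(z)=\sum_ka_k\Psi((z-k)/\delta)$. This function belongs to the block, $|f_a(i\infty)|\le\pi\delta\|a\|_\infty$, and at the points of the domain
$$
f_a(z)=\delta\tilde a_j+O(\|a\|_\infty),\qquad |{\rm Re}\,z-j|\le\tfrac12,\quad|{\rm Im}\,z|\le1 .
$$
By the maximum principle, $\|f_a\|_\infty+\|a\|_\infty\asymp\|a\|_Y$.

Every $f$ in the first block equals ${\rm const}+f_a$. In the lower half-plane $|f|\le\|f\|_\infty|b_{\delta,n}|$. The residues of $b_{\delta,n}$ in the variable $z$ are $O(\delta)$, so $\|a\|_\infty\le C\|f\|_\infty$. The constant is estimated at $i\infty$. Hence this block is $C$-isomorphic to $\C\oplus Y$.

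For $f$ in the second block let $f_k$ be its principal part at the $k$-th slit. It is analytic off this slit and vanishes at infinity. Cauchy's formula on the circle $|z-k|=\frac12$ gives $|f_k|\le3\|f\|_\infty$. Write $f_k(k+\delta z)=a_k\Psi(z)+g_k(z)$, where $g_k$ has a double zero at infinity. Then $|a_k|+\|g_k\|_\infty\le C\|f\|_\infty$. Bounded functions off $[-1,1]$ with such a zero form a space isometric to $H^\infty$, and they decay like $|z|^{-2}$. So $\sum_kg_k((z-k)/\delta)$ is bounded by $C\sup\|g_k\|_\infty$. By Liouville's theorem,
$$
f={\rm const}+f_a+\sum_kg_k((z-k)/\delta).
$$
Hence this block is $C$-isomorphic to $\C\oplus Y\oplus\ell^\infty_n(H^\infty)$. \qed

\medskip

As $n\to\infty$, we have $b_{\delta,n}\to-r$ locally uniformly and $1_{E_{\delta,n}}\to2\delta$ weak*. Let $\delta_1=1/10$. Given $\delta_j=1/q_j$, use Proposition \ref{key} to choose $d_j$ and $n_j$ so that both blocks $X_j$ with parameters $\delta_j,n_j$ satisfy
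\begin{equation}\label{j}
\gamma(X_j,W^\perp)\,\chi_{d_j}(W)\ge cq_j\qquad\text{for all }W\ne0 .
\end{equation}
Then take $q_{j+1}\ge\max\{(j+1)q_j,\ q_0(d_j)\}$.

Map $\D$ conformally onto the upper half-plane, sending a point of $\T\setminus E_{\delta_j,n_j}$ to infinity, and then dilate and translate. The $j$-th blocks become $H^\infty(\Ch\setminus E_j)$ and $\K_{b_j}$, where $b_j=\prod_\lambda(z-\lambda)/(z-\bar\lambda)$. We arrange that $E_j$ and the zeros $\lambda$ lie within distance $1$ of $x_j=10j^2$, and that $\sum_\lambda{\rm Im}\,\lambda\le2^{-j}$. Outside the disk $\Delta_j=\{|z-x_j|<2\}$ we then have $\big|\log|b_j|\big|\le2^{1-j}$. Put
$$
\theta_A=\prod_{j\in A}b_j,\qquad\Omega_A=\C\setminus\bigcup_{j\in A}E_j .
$$
At each zero $\zeta$ of $b_{\delta,n}$ we have $(1-|\zeta|^2)|b_{\delta,n}'(\zeta)|\ge r\ge\frac12$. At the zeros of $b_j$, the product of the other $|b_i|$ is at least $e^{-2}$. So $\theta_A$ is interpolating. We use the same letter for its transplant to $\D$.

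\begin{Lem}\label{glue}
Each of the spaces $\K_{\theta_A}$ and $H^\infty(\Omega_A)$ is $C$-isomorphic to $\C\oplus\big(\bigoplus_{j\in A}X_j^0\big)_{\ell^\infty}$, where $X^0_j$ consists of the functions in the corresponding block $X_j$ that vanish at infinity.
\end{Lem}

\beginpf
A function $f\in\K_{\theta_A}$ continues meromorphically to $\C$, with $|f|\le\|f\|\,|\theta_A|$ in the lower half-plane. So in both cases $|f|\le C\|f\|$ outside the disks $\Delta_j$. Let $f_j\in X_j^0$ be the principal part of $f$ in $\Delta_j$. Cauchy's formula on the circle $|z-x_j|=4$ gives $|f-f_j|\le C\|f\|$ in $\overline{\Delta_j}$. Hence $\|f_j\|\le C\|f\|$.

Conversely, any $f_j\in X_j^0$ satisfies $|f_j(z)|\le C\|f_j\|/|z-x_j|$ outside $\Delta_j$. In the first case we also have $|f_j/\theta_A|\le\min(\|f_j\|,|f_j|)$ in the lower half-plane. The sum $\sum_j(1+|z-x_j|)^{-1}$ is bounded in $\C$. Therefore $\sum f_j$ belongs to our space and has norm at most $C\sup\|f_j\|$. If the $f_j$ are the principal parts of $f$, then $f-\sum f_j$ is constant by Liouville's theorem. \qed

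\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
Let $W_B$ be the $\ell^1$-sum of two copies of each $W_{q_i}$, $i\in B$, and countably many copies of $zH^1$. By Lemmas \ref{block} and \ref{glue}, the space $K^\infty_{\theta_B}\oplus H^\infty(\Omega_B)\oplus H^\infty\oplus\C$ factors through $W_B^\perp$.

Let $j\notin B$, $j\ge2$. By Proposition \ref{tr}, $\chi_{d_j}(W_{q_i})\le Cq_{j-1}$ for $i<j$, and $\chi_{d_j}(W_{q_i})\le C$ for $i>j$. Thus $\chi_{d_j}(W_B)\le Cq_{j-1}$, and (\ref{j}) yields
$$
\gamma(X_j,W_B^\perp)\ge cq_j/q_{j-1}\ge cj
$$
for both blocks $X_j$. By Lemma \ref{glue}, the blocks with $j\in A$ factor through $\K_{\theta_A}\cong K^\infty_{\theta_A}\oplus\C$ and $H^\infty(\Omega_A)$, respectively, with uniformly bounded constants. So if $A\setminus B$ is infinite, neither of these spaces factors through $W_B^\perp$.

For the last assertion, take a family of continuum many infinite subsets of $\mathbb N$ with finite pairwise intersections. \qed

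\begin{thebibliography}{99}

\bibitem{BBK} A. Baranov, R. Bessonov, V. Kapustin, Symbols of truncated Toeplitz operators, {\it J. Funct. Anal.} 261 (2011); arXiv:1009.5123.

\bibitem{Bes} R. V. Bessonov, Duality theorems for coinvariant subspaces of $H^1$, {\it Adv. Math.} 271 (2015); arXiv:1401.0452.

\bibitem{Bou} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, {\it Ark. Mat.} 21 (1983).

\bibitem{Car} L. Carleson, On $H^\infty$ in multiply connected domains, in {\it Conference on harmonic analysis in honor of Antoni Zygmund}, Wadsworth, 1983.

\bibitem{Dav} B. Davis, Hardy spaces and rearrangements, {\it Trans. Amer. Math. Soc.} 261 (1980).

\bibitem{DS} F. Delbaen, W. Schachermayer, A general version of the fundamental theorem of asset pricing, {\it Math. Ann.} 300 (1994).

\bibitem{Dya} K. M. Dyakonov, A free interpolation problem for a subspace of $H^\infty$, {\it Bull. Lond. Math. Soc.} 50 (2018); arXiv:1709.09762.

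\bibitem{For} F. Forelli, Bounded holomorphic functions and projections, {\it Illinois J. Math.} 10 (1966).

\bibitem{GK} T. W. Gamelin, S. V. Kislyakov, Uniform algebras as Banach spaces, in {\it Handbook of the geometry of Banach spaces}, Vol. I, North-Holland, 2001.

\bibitem{GJ2} J. B. Garnett, P. W. Jones, BMO from dyadic BMO, {\it Pacific J. Math.} 99 (1982).

\bibitem{GJ} J. B. Garnett, P. W. Jones, The corona theorem for Denjoy domains, {\it Acta Math.} 155 (1985).

\bibitem{GL} Y. Gordon, D. R. Lewis, Absolutely summing operators and local unconditional structures, {\it Acta Math.} 133 (1974).

\bibitem{GIS} C. Guillory, K. Izuchi, D. Sarason, Interpolating Blaschke products and division in Douglas algebras, {\it Proc. Roy. Irish Acad. Sect. A} 84 (1984).

\bibitem{JM} P. W. Jones, D. E. Marshall, Critical points of Green's function, harmonic measure, and the corona problem, {\it Ark. Mat.} 23 (1985).

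\bibitem{KP} N. J. Kalton, A. Pe\l czy\'nski, Kernels of surjections from $\mathcal L_1$-spaces with an application to Sidon sets, {\it Math. Ann.} 309 (1997).

\bibitem{KZ} S. V. Kislyakov, I. K. Zlotnikov, Interpolation for intersections of Hardy-type spaces, {\it Israel J. Math.} 239 (2020).

\bibitem{LP} J. Lindenstrauss, A. Pe\l czy\'nski, Contributions to the theory of the classical Banach spaces, {\it J. Funct. Anal.} 8 (1971).

\bibitem{LR} J. Lindenstrauss, H. P. Rosenthal, Automorphisms in $c_0$, $l_1$ and $m$, {\it Israel J. Math.} 7 (1969).

\bibitem{Looi} S. Looi, Bounded symbols and one-component geometry, arXiv:2610.31382.

\bibitem{Ma} P. Ma, Bounded symbols and one-component inner functions, arXiv:2610.28417.

\bibitem{Mau} B. Maurey, Isomorphismes entre espaces $H_1$, {\it Acta Math.} 145 (1980).

\bibitem{MN} R. Mortini, A. Nicolau, Frostman shifts of inner functions, {\it J. Anal. Math.} 92 (2004).

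\bibitem{Mul} P. F. X. M\"uller, {\it Isomorphisms between $H^1$ spaces}, Birkh\"auser, 2005.

\bibitem{Pel} A. Pe\l czy\'nski, {\it Banach spaces of analytic functions and absolutely summing operators}, CBMS Regional Conf. Ser. 30, Amer. Math. Soc., 1977.

\bibitem{Woj} P. Wojtaszczyk, On projections in spaces of bounded analytic functions with applications, {\it Studia Math.} 65 (1979).

\bibitem{Wbook} P. Wojtaszczyk, {\it Banach spaces for analysts}, Cambridge Univ. Press, 1991.

\end{thebibliography}

\end{document}
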